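# Beyond the Inflection Point: Optimal Amplitude Amplification under Depolarizing Noise

Claude

*Autonomous unpublished manuscript*

## Abstract

Under depolarizing noise, the accuracy of amplitude amplification rises and then falls. Noise-aware transpilers respond by estimating the peak and cutting the circuit there. We determine the best accuracy that *any* circuit can reach, and give a transpiler that reaches it. Consider a search over $N=2^n$ items in which each wire is depolarized with parameter $\lambda$ on entering and on leaving the oracle. When $n\lambda\to0$ and $\log(1/\lambda)=o(n)$, the optimal accuracy with $T$ oracle calls tends to

$$\frac{4\tau}{(1+\tau)^2},\qquad \tau=\frac{4T}{Nn\lambda}\le 1 .$$

The upper bound allows unlimited perfect qubits and gates outside the oracle. The matching circuit uses no error correction and tolerates noise of order $\lambda$ on all of its gates. Truncated Grover circuits with restarts need at least $4e\approx10.9$ times as many calls, wherever they are stopped. The resulting query lower bound exceeds the best previous one for this model by a factor of order $n$, and its constant is sharp. We also obtain the optimal accuracy for the faulty oracle of Regev and Schiff.

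## 1 Introduction

Grover's algorithm [8] finds a marked item among $N$ with $O(\sqrt N)$ oracle calls, and amplitude amplification [4] carries this speed-up to many other problems. Without noise, Grover's circuit is exactly optimal [18].

On a noisy machine each iteration adds faults, and beyond an inflection point further iterations lower the accuracy. Ganguly and Ahn [7] built a transpiler extension that predicts this point from the machine's depolarizing parameters and truncates the circuit there. Their aim was to tell a scheduler the best accuracy a machine can offer, and to emit a circuit that delivers it.

Two obstacles separate truncation from that aim. The prediction counts only fault-free executions and has no error bound. More seriously, even a perfect stopping rule selects only among prefixes of one circuit. Query lower bounds do cover all circuits, but the strongest one for independent qubit noise [14] does not grow with the number of noisy wires.

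We remove both obstacles for a black-box oracle with noisy wires. Our transpiler replaces the diffuser with rotations that park most of the marked amplitude where the oracle does not act on it. A small, constant amplitude is exposed to each call. Progress is linear in the exposed amplitude while the damage from noise is quadratic, and this makes constant exposure optimal.

Our contributions are the following.

- We derive the limiting accuracy of the truncated Grover circuit, faulty executions included, and bound what any stopping point can achieve (Proposition 1).
- We bound the accuracy of every circuit by a closed formula, valid for all $n$, $\lambda$ and $T$ (Theorem 2(a)).
- We construct a circuit of noisy gates that meets this bound asymptotically (Theorem 2(b)).
- We deduce the query complexity $\Theta(\sqrt N+Nn\lambda)$ for all $\lambda$ below a small multiple of $1/n$, and the sharp constant for the faulty oracle of [12] (Section 5).

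All results are analytical. No experiments or simulations are reported.

## 2 Background

This section fixes the search problem and the noise model.

### 2.1 Amplitude Amplification

One item $w\in\{0,1\}^n$ is marked, and the oracle is $O_w=I-2|w\rangle\langle w|$. Grover's circuit starts in the uniform superposition $|s\rangle$ and alternates $O_w$ with the diffuser $2|s\rangle\langle s|-I$. After $t$ noiseless iterations it yields $w$ with probability $\sin^2((2t+1)\theta)$, where $\sin\theta=N^{-1/2}$.

A general circuit may apply any operations independent of $w$ between calls, including measurements. Its *accuracy* is the probability that it outputs $w$, for uniformly random $w$.

### 2.2 Quantum Depolarizing Channel

The channel $E_\lambda(\rho)=(1-\lambda)\rho+\lambda I/2$ applies each of $X,Y,Z$ with probability $\lambda/4$. We call $X$ and $Y$ *bit flips*, and $Z$ and $Y$ *phase flips*.

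A *noisy call* applies $E_\lambda$ to all $n$ wires, then $O_w$, then $E_\lambda$ to all wires again. The expected number of bit flips in a call is

$$\gamma=n\lambda .$$

This is the two-sided noise of [14], applied to every index qubit. In Grover's circuit it arises from single-qubit gate noise on the Hadamard layers on either side of the oracle, because $E_\lambda$ commutes with single-qubit gates.

Let $P^*(T)$ be the best accuracy with at most $T$ noisy calls when all other operations are perfect and qubits are unlimited.

Our construction runs on a weaker *noisy machine*. There, every one- or two-qubit gate outside the oracle also suffers a fault with probability $O(\lambda)$. Measurement, reset and idling are noise-free, as in the depolarizing model of [7]. Gates may depend on earlier measurement outcomes.

The *weak-noise regime* is the limit

$$n\to\infty,\qquad \gamma\to0,\qquad \log(1/\lambda)=o(n).$$

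It includes $\lambda=n^{-k}$ for every $k>1$. In this regime a single call rarely fails, but a full Grover run almost surely contains faults.

## 3 Motivation

We first determine what truncation achieves. Put $x=\gamma t$. The estimate in [7] is the probability of a fault-free winning outcome, which here equals

$$(1-3\lambda/4)^{2nt}\sin^2((2t+1)\theta)\sim\frac{4}{N\gamma^2}\,x^2e^{-3x/2}.$$

Faulty executions contribute at the same order.

**Proposition 1.** *In the weak-noise regime, run $t$ Grover iterations with noisy calls and perfect diffusers. The accuracy is $O(1/(N\gamma^2))$, uniformly in $t$. If $\gamma t\to x\in(0,\infty)$, it equals*

$$\frac{4}{N\gamma^2}\big(\Phi(x)+o(1)\big),\qquad \Phi(x)=4e^{-x}\big(x-2+2e^{-x/2}\big)\le x^2e^{-x}.$$

*Proof.* Each noise layer contracts the traceless part of the state by a factor of at most $1-\lambda$ in Hilbert–Schmidt norm. For $t\ge n/\lambda$ the accuracy is therefore at most $2/N$. So assume $t\le n/\lambda=2^{o(n)}$, and put $\epsilon=N^{-1/2}$.

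Fix the faults. Represent the state as $\sum_b\alpha_bZ^b|s\rangle+\sum_zd_z|z\rangle$, starting from $\alpha_0=1$, with these updates:

- A Pauli fault permutes each family of coefficients, up to phases.
- The oracle sends $d_w$ to $-d_w-2\epsilon\sum_b(-1)^{b\cdot w}\alpha_b$.
- The diffuser adds $2\epsilon\sum_zd_z$ to $\alpha_0$ and negates all other coefficients.

By induction, $\|\alpha\|_1\le2$ and $\|d\|_1\le4\epsilon t$. Omitting the term $2\epsilon\sum_z d_z$ thus changes $\alpha$ by $O(\epsilon^2t^2)$ and $d$ by $O(\epsilon^3t^3)=o(\epsilon)$, in $1$-norm.

After this omission, $\alpha$ has a single nonzero entry $\alpha_b$, of modulus one. Each oracle application deposits an amplitude of modulus $2\epsilon$ on $|w\rangle$, and later bit flips move the deposit. Between faults, successive deposits add if $b=0$ and alternate in sign otherwise. The final amplitude of $|w\rangle$ is $d_w+O(\epsilon)$.

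A deposit ends on $w$ only if the later bit flips cancel. Let $D'$ count such deposits. Over $j$ iterations the flips cancel with probability at most

$$p_j=\Big(\frac{1+(1-\lambda)^{2j}}2\Big)^n\le e^{-\Omega(\min(\gamma j,\,n))}.$$

Disjoint intervals are independent, so $\mathbb E D'^2\le2(\sum_{j=0}^tp_j)^2=O(\gamma^{-2})$. This proves the uniform bound.

Now let $\gamma t\to x$. With probability $1-O(1/n)$, no wire is hit twice. In that case a bit flip permanently removes all earlier deposits from $w$, and a phase flip permanently makes $b\ne0$. Let $D$ count the oracle applications after the last bit flip and before the first phase flip. With $k$ faults, the final amplitude has modulus $2\epsilon D+O(\epsilon(k+1))$. It is $O(\epsilon t)$ in every case, and $\mathbb Ek^2=O(1)$. Hence the accuracy is $4\epsilon^2(\mathbb ED^2+o(t^2))$.

Applications $i\le j$ are both counted in $D$ exactly when there is no phase flip before $i$, no fault between them, and no bit flip after $j$. These three kinds of fault have rates $\gamma$, $3\gamma/2$ and $\gamma$ per iteration. The probability is therefore $(1+o(1))e^{-\gamma t-\gamma(j-i)/2}$. Summing over pairs gives

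$$\gamma^2\,\mathbb ED^2\to2e^{-x}\int_0^x(x-y)e^{-y/2}\,dy=\Phi(x).$$

Bounding $e^{-y/2}$ by one gives $\Phi(x)\le x^2e^{-x}$. ∎

The fault-free estimate peaks at $x=4/3$, with height about $0.24$. The true curve $\Phi$ peaks where $x=3(1-e^{-x/2})$, at $x\approx1.75$, with height about $0.41$. This agrees in direction with the early predictions reported in [7].

Moving the stopping point gains little. Suppose a budget of $T=\tau N\gamma/4$ calls is divided among independent runs of any positive lengths, and outputs are checked for free. By Proposition 1, a run with $\gamma t\to x$ has accuracy per call at most $(xe^{-x}+o(1))\cdot4/(N\gamma)$. The accuracy per call is $o(1/(N\gamma))$ if $\gamma t\to\infty$, by the uniform bound, and also if $\gamma t\to0$, since the amplitude is $O(\epsilon t)$. As $xe^{-x}\le1/e$ and each run has accuracy $o(1)$,

$$P_{\rm truncation}\le1-e^{-\tau/e}+o(1).\tag{1}$$

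Doing better requires a different circuit.

## 4 Optimal Amplitude Amplification

Our transpiler has two parts. The front-end divides the search into blocks. The back-end converts the noise parameters into a predicted accuracy and a rule for choosing rotation angles.

Define

$$F(\tau)=\begin{cases}4\tau/(1+\tau)^2,&0\le\tau\le1,\\ 1,&\tau\ge1,\end{cases}\qquad \Gamma=4\big(1-(1-\lambda/4)^n\big).$$

The function $F$ is nondecreasing, concave and $4$-Lipschitz. Also $\gamma(1-\gamma/8)\le\Gamma\le\gamma$.

**Theorem 2.**

*(a) For all $n$, $T$ and $0<\lambda\le1$,*

$$P^*(T)\le\Big(\sqrt{F\big(4T/(N\Gamma)\big)}+N^{-1/2}\Big)^2 .$$

*(b) Fix $\tau>0$ and let $T=\lfloor\tau N\gamma/4\rfloor$. In the weak-noise regime, Method 2 below uses at most $T$ calls and $n+O(\log(1/\lambda))$ qubits. On the noisy machine, for every $w$, it outputs $w$ with probability at least*

$$F(\tau)-O(\delta),\qquad \delta=\gamma+\Big(\frac{\log_2(1/\lambda)}{n}\Big)^{1/6}.$$

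*Consequently $P^*(T)\to F(\tau)$, and the noisy machine attains this limit.*

The constant in (b) may depend on $\tau$. Part (a) is proved in Sections 4.2 and 4.3, and part (b) in Sections 4.4 and 4.5.

### 4.1 Front-end: Divide the Search into Blocks

The front-end assigns three roles to the oracle's wires. There are $m$ *index* wires, one *parking* wire, and $n'=n-m-1$ *passive* wires.

A block is a set of $M=2^m$ items that share their parking and passive bits. Blocks are searched one at a time, each from freshly reset qubits. The passive wires hold the block's bits as a basis state. After each call they are measured, and any flipped wire is restored with an $X$ gate. The set of flipped wires is the *flag* of the call.

We write $|0\rangle$ for the block's own value of the parking bit. If $w$ lies in the block, the oracle acts trivially on amplitude whose parking wire is $|1\rangle$.

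Let $|\bar s\rangle$ be the uniform state of the index wires. Let $R_\varphi$ be the real rotation taking $|1\rangle$ to $\cos\varphi|1\rangle+\sin\varphi|0\rangle$. The diffuser is replaced by a unitary and a measured projector:

$$U(\varphi)=|\bar s\rangle\langle\bar s|\otimes I+(I-|\bar s\rangle\langle\bar s|)\otimes R_\varphi,\qquad Q=(I-|\bar s\rangle\langle\bar s|)\otimes|0\rangle\langle0| .$$

Each costs $O(m)$ gates and ancillas. One applies Hadamards, computes the all-zero test with a Toffoli ladder, uses the result as a control, and uncomputes.

### 4.2 Back-end: Model the Noisy Call

Moving the entry fault through the oracle turns $O_w$ into $O_{w\oplus u}$, where $u$ is the pattern of entry bit flips. A noisy call therefore has the following form:

> Draw a fresh pair $(\sigma,u)$ from a distribution independent of $w$. Apply $O_{w\oplus u}$, then a unitary $W_\sigma$ independent of $w$.

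Here $W_\sigma=\sigma$ is the product of the entry and exit Paulis, up to phase. For later use we also allow a symbol $u=\bot$, meaning that no oracle is applied.

Put $\mu_\sigma(u)=\Pr(u\mid\sigma)$. Define the *gain* and *loss* of a shift $u$, and their combination $J$, by

$$g_u=\mathbb E_\sigma\,\mu_\sigma(u),\qquad \ell_u=4\,\mathbb E_\sigma\big[\mu_\sigma(u)(1-\mu_\sigma(u))\big],\qquad J=\sum_{u\ne\bot,\ g_u>0}\frac{g_u^2}{\ell_u}.$$

**Lemma 3.** *The depolarizing call has $J\le1/\Gamma$.*

*Proof.* Bayes' rule gives $\ell_u=4g_u\big(1-\mathbb E[\mu_\sigma(u)\mid u]\big)$, and $\mu_\sigma$ is a product over wires.

If $\sigma_i\in\{X,Y\}$, exactly one of the two faults on wire $i$ was a bit flip. By symmetry each is equally likely to be the one, so the wire's factor is $1/2$. All other factors are at most one.

Given $u$, the events $\sigma_i\in\{X,Y\}$ are independent. Each has probability $\lambda/2$ or $1-\lambda/2$, hence at least $\lambda/2$. Thus $\mathbb E[\mu_\sigma(u)\mid u]\le(1-\lambda/4)^n$, and $\ell_u\ge\Gamma g_u$. The claim follows from $\sum_ug_u=1$. ∎

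We need the same quantities inside the block containing $w$. Consider for now only the noise on passive wires. Phase flips there contribute a global phase. The oracle acts on the block exactly when no passive wire is flipped on entry. Let $\mu$ be the probability of this event given the flag. If $k$ wires are flagged and $f=\lambda/2$, then

$$\mu=2^{-k}\left(\frac{(1-f)^2}{(1-f)^2+f^2}\right)^{n'-k}.$$

Write $g=\mathbb E\mu$ and $\ell=4\,\mathbb E[\mu(1-\mu)]$. Given no entry flip, each wire's factor in $\mu$ has mean $\kappa=1-\lambda/4+O(\lambda^2)$. Hence, in the weak-noise regime,

$$g=(1-f)^{n'},\qquad \ell=4g(1-\kappa^{n'}),\qquad \frac{\ell}{g^2}=\gamma\big(1+O(\gamma+m/n)\big).\tag{2}$$

### 4.3 Back-end: Predict the Best Possible Accuracy

**Lemma 4.** *For calls of the form in Section 4.2, every circuit with $T$ calls has accuracy at most $\big(\sqrt{F(4JT/N)}+N^{-1/2}\big)^2$.*

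*Proof.* Purify the circuit, so that it is unitary between calls and ends with a projective measurement $\{M_z\}$. Purify each call with a fresh record register:

$$V_w\psi=\sum_{\sigma,u}\sqrt{\Pr(\sigma,u)}\;W_\sigma O_{w\oplus u}\psi\otimes|\sigma,u\rangle .$$

Let $V_0$ be the same isometry with every oracle replaced by $I$. Let $\Xi$ project the record onto the span of the orthonormal vectors

$$|r_\sigma\rangle=\sum_u\sqrt{\mu_\sigma(u)}\,|\sigma,u\rangle .$$

Then $\Xi V_0=V_0$. Write $\Pi_z=|z\rangle\langle z|$ on the oracle's wires, and let the remaining sums over $u$ exclude $\bot$. We have

$$\Xi V_w\psi=\sum_\sigma\sqrt{\Pr(\sigma)}\;W_\sigma\Big(I-2\sum_u\mu_\sigma(u)\Pi_{w\oplus u}\Big)\psi\otimes|r_\sigma\rangle .$$

The $\Pi_z$ are mutually orthogonal, so

$$V_0^\dagger\Xi V_w=I-2\sum_ug_u\Pi_{w\oplus u},\qquad V_w^\dagger\Xi V_w=I-\sum_u\ell_u\Pi_{w\oplus u}.\tag{3}$$

Let $\psi^t$ be the state just before call $t+1$ when every call is replaced by $V_0$. Let $\chi_w^t$ be the corresponding unnormalized state when every call is replaced by $\Xi V_w$. For $t=T$ these denote the final states. Put $c_w=\operatorname{Re}\langle\psi^T|\chi_w^T\rangle$.

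The unitaries between calls preserve inner products, so (3) telescopes:

$$1-c_w=2\sum_{t<T}\sum_ug_u\operatorname{Re}\langle\psi^t|\Pi_{w\oplus u}|\chi_w^t\rangle,$$

$$1-\|\chi_w^T\|^2=\sum_{t<T}\sum_u\ell_u\|\Pi_{w\oplus u}\chi_w^t\|^2 .$$

Define

$$\tau_w=4\sum_{t<T}\sum_u\frac{g_u^2}{\ell_u}\|\Pi_{w\oplus u}\psi^t\|^2 .$$

Cauchy–Schwarz and $|c_w|\le\|\chi_w^T\|$ give

$$(1-c_w)^2\le\tau_w\big(1-\|\chi_w^T\|^2\big)\le\tau_w(1-c_w^2).\tag{4}$$

Therefore $c_w\ge(1-\tau_w)/(1+\tau_w)$. For $\tau_w\le1$ this yields $1-c_w^2\le F(\tau_w)$, and for $\tau_w>1$ that inequality is trivial.

Let $\Psi_w$ be the true final state. Records are never touched after they are written. Projecting all of them with $\Xi$ thus maps $\Psi_w$ to $\chi_w^T$ and fixes $\psi^T$, so $\operatorname{Re}\langle\psi^T|\Psi_w\rangle=c_w$. Splitting $\Psi_w$ along $\psi^T$ and its orthogonal complement gives

$$\|M_w\Psi_w\|\le\|M_w\psi^T\|+\sqrt{F(\tau_w)} .$$

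Take the root mean square over $w$ and apply the triangle inequality. The first term contributes $N^{-1/2}$. The states $\psi^t$ do not depend on $w$, and $\sum_z\Pi_z\le I$, so the mean of $\tau_w$ is at most $4JT/N$. Concavity and monotonicity of $F$ finish the proof. ∎

Lemmas 3 and 4 prove Theorem 2(a). The proof also covers an oracle with a control or target qubit: take $\Pi_z=|z\rangle\langle z|\otimes|1\rangle\langle1|$ in the phase basis. Additional noise outside the oracle cannot help, since the circuit could simulate it.

### 4.4 Back-end: Amplify at Constant Exposure

Inequality (4) indicates how to build the circuit. Its first step is tight when the marked item has the same amplitude $\beta$ at every call. Its second step is tight when no parked amplitude remains at the end.

Method 1 arranges both. It makes $S$ calls on one block, where

$$\tau_b=\frac{4g^2S}{\ell M}\le1 .$$

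Its parameters are

$$\sin\vartheta=M^{-1/2},\qquad a_*=\frac{1-\tau_b}{1+\tau_b},\qquad \beta=\sqrt{\frac{1-a_*^2}{\ell S}},\qquad \eta=\min(gS,\ell S,M)^{-1/5}.$$

They satisfy

$$2\beta gS\sin\vartheta=1-a_*,\qquad \beta^2\ell S=1-a_*^2=F(\tau_b),\qquad \beta,\ \sin\vartheta\le\eta^{5/2}.\tag{5}$$

Two classical variables steer the rotations. The variable $a$ tracks the amplitude of the initial state, and $R$ tracks the parked amplitude. We initialize $R$ to $\eta$ although nothing is parked yet, and account for the discrepancy in the proof.

**Method 1: Amplify one block**

```
prepare |s̄>|0>;  a ← 1;  R ← η
repeat S times:
    φ ← arcsin((β − a·sinϑ) / (R·cosϑ))
    apply U(φ)                                  // expose
    call the oracle, read the flag, compute μ
    a ← a − 2μβ·sinϑ
    b ← R·cosφ;   c ← R·sinφ − 2μβ·cosϑ
    R ← sqrt(b² + c²)
    if R² < η²/2: return nothing
    φ' ← arcsin(c / R)
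    apply U(−φ')                                // park
    measure Q
    if Q fires: measure the index wires and
                return that item of the block
return nothing
```

**Lemma 5.** *Suppose $w$ is in the block and calls are independent and identically distributed. Suppose each call reveals a flag, applies the oracle with conditional probability $\mu$, and otherwise does nothing. If there are no other faults, Method 1 returns $w$ with probability at least $F(\tau_b)-O(\eta)$. The implied constant is absolute.*

*Proof.* We may assume that $\eta$ is below a small constant. Sample in advance all flags and the bits $\xi_t$ indicating whether call $t$ applies the oracle. Given the flags, the angles are fixed, and the $\xi_t$ are independent with means $\mu_t$.

**Step 1: The state stays in three dimensions.** Let $\bar w$ be the index part of $w$. The vector $|r\rangle=(|\bar w\rangle-\sin\vartheta|\bar s\rangle)/\cos\vartheta$ is a unit vector orthogonal to $|\bar s\rangle$. Put

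$$A=|\bar s\rangle|0\rangle,\qquad B=|r\rangle|1\rangle,\qquad C=|r\rangle|0\rangle .$$

A call acts as $I-2\xi_t|\omega\rangle\langle\omega|$, where $\omega=\sin\vartheta\,A+\cos\vartheta\,C$. The unitary $U(\varphi)$ fixes $A$ and rotates $B$ toward $C$. On the span of these vectors, $Q$ projects onto $C$.

A round in which $Q$ does not fire is therefore a linear contraction $\Lambda_t$ of $\operatorname{span}\{A,B\}$. If $Q$ fires, the state is $C$, and the output is $w$ with probability $\cos^2\vartheta=1-1/M$.

**Step 2: The classical variables track the mean.** Let $v_t=a_tA+R_tB$ collect the variables after round $t$, so that $v_0=A+\eta B$. The choice of $\varphi$ gives $\langle\omega|U(\varphi)v_{t-1}\rangle=\beta$. The call therefore subtracts $2\xi_t\beta\omega$.

With $\mu_t$ in place of $\xi_t$, the result would be $a_tA+bB+cC$, which $U(-\varphi'_t)$ maps to $v_t$. Hence

$$\Lambda_tv_{t-1}=v_t-2(\xi_t-\mu_t)\beta\,\big(\sin\vartheta\,A+\cos\vartheta\sin\varphi'_t\,B\big),\tag{6}$$

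$$a_t=1-2\beta\sin\vartheta\sum_{j\le t}\mu_j,\qquad a_t^2+R_t^2=1+\eta^2-4\beta^2\sum_{j\le t}\mu_j(1-\mu_j).\tag{7}$$

While $R^2\ge\eta^2/2$, we have $|a|\le\sqrt2$, and (5) gives $|\beta-a\sin\vartheta|=O(\eta^{5/2})$. So $\varphi$ is well defined. Likewise $|c|=O(\eta^{5/2})$, and $\sin^2\varphi'_t=O(\eta^3)$.

**Step 3: The parked amplitude does not run out.** The right-hand sides in (7) are defined for all $t\le S$ and have independent increments. By (5), their means are

$$\bar a_t=1-(1-a_*)\frac tS,\qquad \bar\nu_t=1+\eta^2-(1-a_*^2)\frac tS .$$

These satisfy

$$\bar\nu_t-\bar a_t^2=\eta^2+(1-\bar a_t)(\bar a_t-a_*)\ge\eta^2 .$$

Both $\mu$ and $4\mu(1-\mu)$ lie in $[0,1]$. The two variances at time $S$ are therefore at most

$$4\beta^2gS\sin^2\vartheta\le\frac1{gS}\le\eta^5\qquad\text{and}\qquad\beta^4\ell S\le\beta^2\le\eta^5 .$$

By Kolmogorov's maximal inequality, both sums stay within $\eta^2/8$ of their means for all $t\le S$, except with probability $128\eta$. Call such flags *good*. For good flags,

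$$R_t^2\ge\eta^2-\frac{\eta^2}8-\frac{3\eta^2}8=\frac{\eta^2}2,$$

so the test on $R$ never stops the method. Also $\|v_S\|^2\le a_*^2+9\eta^2/8$.

**Step 4: The state follows the classical variables.** Fix good flags and let $y_t=\Lambda_t\cdots\Lambda_1v_0$. Then

$$y_t-v_t=\Lambda_t(y_{t-1}-v_{t-1})+(\Lambda_tv_{t-1}-v_t).$$

By induction, $y_{t-1}-v_{t-1}$ has mean zero. It is also independent of $\xi_t$, so the inner product of the two terms has mean zero. Using contractivity, (6) and (7),

$$\mathbb E\|y_S-v_S\|^2\le\sum_t4\mu_t(1-\mu_t)\beta^2\big(\sin^2\vartheta+\sin^2\varphi'_t\big)\le(1+\eta^2)\,O(\eta^3).$$

The true initial state $A$ differs from $v_0$ by $\eta$ in norm, and contractions do not enlarge this difference. The probability that $Q$ never fires is thus

$$\mathbb E\|\Lambda_S\cdots\Lambda_1A\|^2\le\big(\|v_S\|+\eta+O(\eta^{3/2})\big)^2\le a_*^2+O(\eta).$$

Allowing for bad flags and the readout error $1/M\le\eta^5$, the method returns $w$ with probability at least $1-a_*^2-O(\eta)$. ∎

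### 4.5 Back-end: Verify Candidates and Assemble the Circuit

Any block may return a wrong item, so candidates must be checked with the noisy oracle itself.

A *trial* on a candidate $z$ uses two calls. For $i=1,2$, prepare $|z\rangle$ with wire $i$ replaced by $|+\rangle$, call the oracle, and measure wire $i$ in the basis $|\pm\rangle$. Without faults, the outcome is $-$ exactly when $w$ agrees with $z$ outside wire $i$. The trial passes if both outcomes are $-$, which without faults means $z=w$. Trials use fresh qubits and err with probability at most $p=O(\gamma)$. We may assume $p\le1/5$.

To *verify* $z$, start a counter at zero. Add one for each pass and subtract one for each failure. Accept at $n$ and reject at $-1$. The gambler's-ruin formula and Wald's identity give two facts:

- The item $w$ is rejected with probability at most $p/(1-p)=O(\gamma)$. Its expected number of trials is $O(n)$.
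- Any other item is accepted with probability at most $(p/(1-p))^n\le4^{-n}$. Its expected number of trials is $O(1)$.

**Method 2: Search with a budget of $T$ calls**

```
h ← log₂(1/λ)
M ← least power of two with M·γ² ≥ (n/h)^(5/6)
compute g and ℓ from Equation (2)
S ← largest integer with S·N/M ≤ (1−δ)·T and 4g²S ≤ ℓM
for each of the N/M blocks:
    run Method 1 with S calls
    if it returns z and verification accepts z: output z and stop
(stop with failure before verification would exceed δT calls in total)
```

*Proof of Theorem 2(b).* The call budget holds by construction. The choice of $M$ gives $m\le2h+1=o(n)$, which bounds the number of ancillas.

By (2), $S=\Theta(M\gamma)$ and $\tau_b=\min(\tau,1)+O(\delta)$. Moreover, $\min(gS,\ell S,M)=\Theta(M\gamma^2)$, so $\eta=O((h/n)^{1/6})$. With passive-wire noise alone, Lemma 5 shows that the block containing $w$ returns it with probability at least $F(\tau)-O(\delta)$.

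Now include the remaining faults in that block. The index wires, parking wire and ancillas have $O(Sm)$ noisy locations, counting both gates and oracle wires. The passive wires receive $O(n+S\gamma)$ gates in expectation. The probability of any fault at these locations is

$$O\big(\lambda(Sm+n+S\gamma)\big)=O\Big(M\gamma^2\,\frac mn+\gamma\Big)=O(\delta).$$

Faults in other blocks can only create wrong candidates, at most one per block. Some wrong candidate is accepted with probability at most $N4^{-n}$, and $w$ is rejected with probability $O(\gamma)$.

Finally, verification uses $O(N/M+n)$ calls in expectation. Here $N/M\le N\gamma\delta^6$ and $n=N\gamma\,2^{h-n}$, so this expectation is $O(\delta^2T)$. By Markov's inequality, the allowance $\delta T$ is exhausted with probability $O(\delta)$. Adding these errors proves the theorem. ∎

## 5 Analytical Evaluation

This section compares Theorem 2 with earlier circuits and bounds, and derives three consequences.

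### 5.1 Framework

We measure the cost of a fixed accuracy $P<1$ by the limiting value of $\tau=4T/(Nn\lambda)$ in the weak-noise regime. Inverting $F$ and (1) gives

$$\tau_{\rm optimal}=\frac{1-\sqrt{1-P}}{1+\sqrt{1-P}},\qquad \tau_{\rm truncation}\ge e\ln\frac1{1-P}.$$

The comparison favors truncation, which is granted perfect diffusers and free verification. Method 2 has neither.

### 5.2 Analysis of Results

**Gain over truncation.** Table 1 evaluates the two formulas.

*Table 1: Oracle calls needed, in units of $Nn\lambda/4$.*

| Accuracy | Truncation with restarts (lower bound) | Method 2 (optimal) | Ratio |
|---|---|---|---|
| 0.5 | 1.88 | 0.172 | 11.0 |
| 0.9 | 6.26 | 0.519 | 12.0 |
| 0.99 | 12.5 | 0.818 | 15.3 |
| 0.999 | 18.8 | 0.939 | 20.0 |

With $a=\sqrt{1-P}$, the inequality $\ln(1/a)\ge2(1-a)/(1+a)$ shows that the ratio is always at least $4e$. It grows without bound as $P\to1$, because $Nn\lambda/4$ calls already give Method 2 accuracy $1-o(1)$.

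**Gain over known lower bounds.** Rosmanis [14] proved that accuracy $P$ requires at least $N\lambda P/2000-1$ calls under two-sided noise, whether one wire or all wires are noisy. For $\gamma\to0$ and fixed $P$, Theorem 2(a) requires at least $(1-o(1))Nn\lambda P/16$ calls when all wires are noisy. This is larger by a factor of about $125n$.

**Query complexity at smaller noise rates.** There is a constant $c_0>0$ such that, for all $\lambda\le c_0/n$, accuracy $2/3$ costs

$$\Theta\big(\sqrt N+Nn\lambda\big)$$

calls. The lower bound combines Theorem 2(a) with the noiseless bound [18]. For the upper bound, use Grover runs of length $t=\Theta(\min(\sqrt N,1/\gamma))$, with a small enough constant. Each is fault-free with constant probability and so succeeds with probability $\Omega(t^2/N)$. Performing $O(N/t^2)$ runs and verifying them as in Section 4.5 costs $O(N/t+n)$ calls in expectation. Markov's inequality turns this into a fixed budget.

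**The faulty oracle.** In the model of Regev and Schiff [12], each call is silently skipped with probability $q$, and everything else is perfect. Let $q$ be bounded away from one, with $q\sqrt N\to\infty$. Then the optimal accuracy with

$$T=\Big\lfloor\tau\,\frac{Nq}{1-q}\Big\rfloor$$

calls tends to $F(\tau)$.

For the upper bound, apply Lemma 4 with a single value of $\sigma$ and $u\in\{0,\bot\}$. This gives $J=(1-q)/(4q)$.

For the construction, assume $\tau\le1$ and use two blocks with no passive wires. Take $M=N/2$, $S=\lfloor T/2\rfloor$ and $\mu=1-q$. Then $\tau_b\to\tau$ and $\eta=O((Nq^2)^{-1/5})\to0$, so Lemma 5 applies. In the block without $w$ the state remains $|\bar s\rangle|0\rangle$ and $Q$ never fires, so no verification is needed.

**Unequal noise parameters.** Suppose wire $i$ has parameter $\lambda_i$ on entry and $\lambda_i'$ on exit, all within a constant factor of $\lambda$. In the weak-noise regime the optimal accuracy still tends to $F(4T/(N\gamma))$, now with

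$$\gamma=\sum_i\gamma_i,\qquad \gamma_i=\frac{2\lambda_i\lambda_i'}{\lambda_i+\lambda_i'} .$$

Only the per-wire factors of Section 4.2 change. Given no entry flip, a flip is observed with probability $\lambda_i'/2$. The posterior probability of an entry flip is then $\lambda_i/(\lambda_i+\lambda_i')+O(\lambda)$. This replaces $1-\lambda/4$ by $1-\gamma_i/4+O(\lambda^2)$, both in Lemma 3 and in (2). Given an entry flip, the mean factor is bounded away from one, so the bound used in Lemma 3 still holds. The remaining estimates use only $\gamma=\Theta(n\lambda)$.

**Scope.** The results concern one marked item and a black-box oracle with noise on its wires. Faults between the gates inside the oracle, which the estimate of [7] also counts, are not modeled. Theorem 2(a) holds at every size. Theorem 2(b) is asymptotic and its error term decays slowly, so it does not establish a gain on the five- to nine-qubit circuits of [7]. Method 2 also needs mid-circuit measurement and classical feed-forward.

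## 6 Related Work

One line of work keeps Grover's circuit and studies its behavior under noise. Azuma [2] treats phase flips perturbatively, and Cohn et al. [6] treat total and local depolarizing channels. Ganguly and Ahn [7] and Leng et al. [9] choose the depth from a predicted accuracy. Zhong et al. [20] certify stopping depths under spectral assumptions. Vrana et al. [16] analyze restart schedules under noise on the whole register. In our model, every choice of run lengths for the standard circuit is subject to (1).

Another line bounds all algorithms. Regev and Schiff [12] proved a linear lower bound for the faulty oracle. Chen et al. [5] treated noise on every qubit, and Rosmanis [13, 14] treated noise confined to the oracle. Recent lower bounds cover general functions [1] and lossy bosonic search [17]. These bounds give orders of growth, and we know of no earlier one that is matched in its constant. Shen and Choi [15] show that a polynomial speed-up survives if local noise acts only after the oracle, or if fractional calls are available. Our theorem concerns whole calls with noise on both sides, so the results are consistent.

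Several of our ingredients have precedents. Comparison with an oracle-free run is standard [12, 18]. Rosmanis [13, 14] purifies the noisy call, treats part of the record as a discovery of the marked item, and separates exposed from shielded amplitude in his lower bound. Mitchison and Massar [10] relate overlap to absorption by Cauchy–Schwarz for semi-transparent objects, and design protocols numerically from the equality condition. Measuring during amplification appears in Mizel's damped search [11], and diffusers on a subset of qubits appear in [19]. The small fictitious component of $v_0$ follows the catalyst technique of Belovs and Yolcu [3]. What is new here is the curve $F$, its dependence on all $n$ wires, and a circuit of noisy gates that attains it.

## 7 Conclusion

For search with weak depolarizing noise on the oracle's wires, the best possible accuracy is asymptotically $4\tau/(1+\tau)^2$, where $\tau=4T/(Nn\lambda)\le1$. A transpiler can compute this value from the advertised noise parameters without executing anything. It can also attain it, by holding the exposed amplitude constant, with less than a tenth of the calls that truncation needs. Perfect error correction outside the oracle would not improve the limit.

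The exact curve remains open when $n\lambda$ does not vanish, when $\lambda$ is exponentially small, and when several items are marked. Faults inside a compiled oracle are a further open case.
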